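\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ap}{\mathbb{A}_0}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\Het}{H^1_{\textup{\'et}}}

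\title[Quotients of buildings via the adjoint representation]{Quotients of the Bruhat-Tits building by $\{P\}$-arithmetic subgroups: a short proof via the adjoint representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a reductive Chevalley group scheme, and let $A$ be the ring of functions regular away from one closed point of a smooth projective curve over a field $\F$. Bravo and Loisel described the quotient of the Bruhat-Tits building by $\G(A)$. Their central result is that a rational sector face has a subsector face which embeds in the quotient, provided that the face is a chamber, or $\F$ is finite, or $\G$ is $\mathrm{SL}_n$ or $\mathrm{GL}_n$. We give a short proof which needs none of these hypotheses. It rests on one inequality for the matrix coefficients of the adjoint representation. We also give short proofs of their theorems on the absence of branching, on the decomposition of the quotient and on the number of cusps.
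\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An arithmetic group over a function field acts on a Euclidean building, and much of its structure can be read from the orbit space. Let $\mathcal{C}$ be a smooth, projective, geometrically integral curve over an arbitrary field $\F$, with function field $k$. Fix a closed point $P$ of $\mathcal{C}$, with valuation $\nu\colon k\to\Z\cup\{\infty\}$, and let $A\subset k$ be the ring of functions with no pole outside $P$. Given a split reductive group scheme $\G$ over $\Z$, we write $\Gamma=\G(A)$, and we write $\X$ for the Bruhat-Tits building of $\G$ over $(k,\nu)$.

The model for all descriptions of $\Gamma\backslash\X$ is due to Serre.

\begin{theorem}[{\cite[Ch.~II, \S 2, Th.~9]{S}}]
For $\G=\mathrm{SL}_2$, the graph $\Gamma\backslash\X$ consists of a connected graph of finite diameter with disjoint rays attached to it, one for each element of $\Pic(A)$.
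\end{theorem}

In higher rank, rays give way to sector chambers. Soul\'e \cite{So} showed that a closed sector chamber is a fundamental domain when $A=\F[t]$ and $\G$ is semisimple and simply connected. For general curves over finite fields, Harder's reduction theory \cite{H69,H77} leads to the following result of Bux, K\"ohl and Witzel, which we quote in a special case.

\begin{theorem}[{\cite[Prop.~13.6]{BKW}, see \cite[Th.~1.3]{BL}}]\label{thm BKW}
If $\F$ is finite, there are finitely many sector chambers, with pairwise disjoint $\Gamma$-orbits, such that every orbit passes within a fixed distance of their union.
\end{theorem}

Bravo and Loisel \cite{BL} determined the images of rational sector chambers in the quotient for every $\F$. Their results are taken up in \cite{ABS}. To tell apart the orbits of two points of a sector face, they compare dimensions of spaces built from commutative unipotent subgroups. This calls for a case-by-case study of root systems, bounds by fractional ideals, an embedding in the building of $\mathrm{SL}_n$, and ramified covers of $\mathcal{C}$ to pass from special vertices to other points. The finiteness of these dimensions is also the source of the hypotheses in their embedding theorem.

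The present proof uses none of these tools. If $g$ sends a point $x$ of the standard apartment to a point $y$ of that apartment, then the coefficients of $\Ad(g)$ in a basis of vectors of weights $\mu_i$ satisfy
\[
\nu(g_{ij})\geq \mu_j(x)-\mu_i(y).
\]
On the other hand, $\nu\leq0$ on $A\smallsetminus\{0\}$. Suppose that $g$ lies in a fixed conjugate of $\Gamma$, and that $x,y$ are far out in a sector face. The two bounds then force a block of coefficients to vanish, so that $g$ is in the parabolic subgroup of the face. Applied to the determinants of the diagonal blocks, the same two bounds give $x=y$.

Several ingredients are borrowed. The valuations behind the inequality define the Moy-Prasad filtrations \cite{MP}, and we compare them by the distance of Goldman and Iwahori \cite{GI}. That a point far in a cusp singles out a rational parabolic subgroup is a basic principle of reduction theory, where determinants on unipotent radicals serve as heights \cite{Bo69,H69,H77}. See \cite{Le} for embedded Weyl chambers in locally symmetric spaces. The closest earlier argument is the proof of \cite[Prop.~7.6]{BL}, which makes matrix coefficients vanish for an element \emph{fixing} a point. The diagonal parts of stabilizers of rational chambers at infinity are described in \cite[\S 3]{BL2}. What we add is that, in the adjoint representation, the vanishing argument works for an element \emph{moving} one point to another, after which a determinant finishes the proof. The folding by root elements in \S\ref{sec folding} follows an idea of \cite{So,BL}, and Proposition~\ref{prop kernel} is proved as in \cite{BL}. No result of \cite{BL} or of reduction theory is assumed.

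\section{Main results}

We assume that $\G$ is not a torus, since otherwise $\X$ is a point. Let $\pr\colon\X\to\Gamma\backslash\X$ be the projection. Rational sector faces $Q$, their types and their visual boundaries $\partial_\infty Q$ are recalled in \S\ref{sec notation}. The first statement is \cite[Th.~2.1]{BL}, where the faces around a point make up its $1$-neighborhood.

\begin{theorem}\label{thm folding}
Every rational sector chamber $Q$ has a subsector chamber $Q'$ such that, for all $p\in Q'$, each closed face of $\X$ containing $p$ is mapped into $Q$ by some element of $\stab_\Gamma(p)$.
\end{theorem}

The next statement contains the central result \cite[Th.~2.2]{BL}, with no restriction on $\G$, on $\F$ or on the face.

\begin{theorem}\label{thm embedding}
One can attach to every rational sector face $Q$ a subsector face $Q^\circ$ in such a way that:
\begin{enumerate}[label=(\arabic*)]
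\item $\pr$ restricts to a topological embedding of $\overline{Q^\circ}$;
\item if $Q$ and $R$ have the same type, and $\gamma\in\Gamma$ sends a point of $\overline{Q^\circ}$ to a point of $\overline{R^\circ}$, then $\gamma\cdot\partial_\infty Q=\partial_\infty R$.
\end{enumerate}
\end{theorem}

Call a rational sector chamber $Q$ \emph{cuspidal} if $\pr$ is injective on $Q$ and, for all $p\in Q$, each face whose closure contains $p$ is mapped into $Q$ by an element of $\stab_\Gamma(p)$ (compare \cite[Def.~8.1]{BL}). Let $\mathrm{I}$ be the set of $\Gamma$-orbits of visual boundaries of rational sector chambers. The following is \cite[Th.~2.4]{BL}, again with no restriction in the last item.

\begin{theorem}\label{thm structure}
The space $\Gamma\backslash\X$ is a connected CW-complex. There are a closed connected subcomplex $\mathcal{Z}$ and cuspidal rational sector chambers $Q_i$, for $i\in\mathrm{I}$, with $\partial_\infty Q_i\in i$, such that:
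\begin{enumerate}[label=(\arabic*)]
\item $\pr$ maps the $\overline{Q_i}$ isomorphically onto pairwise disjoint subcomplexes;
\item $\Gamma\backslash\X$ is obtained by attaching each $\overline{Q_i}$ to $\mathcal{Z}$ along $\overline{Q_i}\smallsetminus Q_i$.
\end{enumerate}
Moreover, for each type $\Theta\neq\emptyset$ there is a family $(Q_{i,\Theta})_{i\in\mathrm{I}_\Theta}$ of rational sector faces of type $\Theta$ such that:
\begin{enumerate}[label=(\arabic*),start=3]
\item every rational sector face of type $\Theta$ contains a member of the family, every member embeds in $\Gamma\backslash\X$, and two members whose images meet have visual boundaries in the same $\Gamma$-orbit.
\end{enumerate}
\end{theorem}

Finally we recover \cite[Th.~2.5]{BL}. Here $\T$ is a split maximal torus of $\G$, of dimension $\mathbf{t}$.

\begin{theorem}\label{thm count}
The set $\mathrm{I}$ is in bijection with $\ker\big(\Het(A,\T)\to\Het(A,\G)\big)$. This kernel is $\Pic(A)^{\mathbf{t}}$ when $\G$ is semisimple and simply connected. Any family of rational sector chambers as in Theorem~\ref{thm BKW} has exactly $\operatorname{Card}(\mathrm{I})$ members.
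\end{theorem}

The proof of Theorem~\ref{thm embedding} occupies \S\ref{sec action} and \S\ref{sec embedding}. The other three theorems are proved in \S\ref{sec folding}, \S\ref{sec structure} and \S\ref{sec count}.

\section{Notation on Chevalley groups and their buildings}\label{sec notation}

The ring $A$ is a Dedekind domain with fraction field $k$. A non-zero function which vanishes at $P$ has a pole elsewhere, so
\begin{equation}\label{eq A}
\nu(a)\leq 0\qquad\text{for all } a\in A\smallsetminus\{0\}.
\end{equation}

\subsection{Roots and parabolic subgroups}

Fix a Borel subgroup $\B=\T\ltimes\U$ over $\Z$, and let $\N$ be the normalizer of $\T$. Let $\Phi\supset\Phi^+\supset\Delta$ be the sets of roots, positive roots and simple roots, and let $\theta_\alpha\colon\mathbb{G}_a\to\G$, for $\alpha\in\Phi$, parametrize the root groups over $\Z$.

Choose a $\Z$-basis $(e_i)$ of $\operatorname{Lie}(\G)$ made of weight vectors, with weights $\mu_i\in\Phi\cup\{0\}$. Put $\mathfrak{g}=\operatorname{Lie}(\G)\otimes k$. For $g\in\G(k)$ we write $gX=\Ad(g)X$ and $ge_j=\sum_i g_{ij}e_i$. Thus $g_{ij}\in A$ if $g\in\Gamma$. We have
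\begin{equation}\label{eq root action}
\theta_\alpha(c)e_j=e_j+\sum_{l\geq1}c^lX_l,
\end{equation}
where $X_l$ is an integral combination of the $e_i$ of weight $\mu_j+l\alpha$.

Let $\Ap$ be the dual of the real span of $\Phi$, with the norm $\|x\|=\max_{\alpha\in\Phi}\alpha(x)$. For $\Theta\subseteq\Delta$, let $D_\Theta\subset\Ap$ be the cone on which the roots in $\Theta$ vanish and those in $\Delta\smallsetminus\Theta$ are positive. Let $\Phi_\Theta^+$ be the set of roots that are positive on $D_\Theta$. Every other weight is $\leq0$ on $\overline{D_\Theta}$.

The standard parabolic subgroup $\PP_\Theta(k)$ is generated by $\T(k)$ and the $\theta_\alpha(k)$ with $\alpha\geq0$ on $D_\Theta$. The subgroups of $\G(k)$ containing it are the $\PP_{\Theta'}(k)$ with $\Theta'\supseteq\Theta$ \cite[\S 21]{Bo91}.

\subsection{The building and its sector faces}

The group $\N(k)$ is generated by $\T(k)$ and the image of $\N(\Z)$. It acts on $\Ap$: the group $\N(\Z)$ acts linearly through the Weyl group, and $t\in\T(k)$ acts by the translation such that $\alpha(tx)=\alpha(x)-\nu(\alpha(t))$. The hyperplanes on which a root takes an integer value cut $\Ap$ into relatively open faces. For $x\in\Ap$, let $U_x$ be the group generated by the $\theta_\alpha(c)$ with $\alpha\in\Phi$ and $\nu(c)+\alpha(x)\geq0$.

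The building $\X=\G(k)\cdot\Ap$, denoted $\X_k$ in \cite{BL}, is a connected polysimplicial complex whose faces are permuted by $\G(k)$. We use its definition and two basic properties \cite[\S\S 7.3--7.4]{BT}:
\begin{enumerate}[label=(X\arabic*)]
\item\label{X1} for $x,y\in\Ap$, one has $gx=y$ if and only if $g=nu$ with $u\in U_x$, $n\in\N(k)$ and $nx=y$;
\item\label{X2} any two points lie in a common apartment $g\Ap$;
\item\label{X3} every $\U(k)$-orbit meets $\Ap$ in exactly one point (Iwasawa decomposition).
\end{enumerate}
We give $\X$ its CW topology. The proof of Theorem~\ref{thm embedding} applies equally to the metric topology.

A \emph{rational sector face} of type $\Theta$ is a set $Q=h(x_0+D_\Theta)$ with $h\in\G(k)$ and $x_0\in\Ap$. It is a \emph{sector chamber} if $\Theta=\emptyset$. Replacing $x_0$ by a point of $x_0+\overline{D_\Theta}$ gives a \emph{subsector face}. The visual boundary is $\partial_\infty Q=h\cdot\partial_\infty D_\Theta$, and the stabilizer of $\partial_\infty D_\Theta$ in $\G(k)$ is $\PP_\Theta(k)$. Two sector chambers with the same visual boundary intersect. For these facts see \cite[Ch.~11]{AB}.

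\section{The action of \texorpdfstring{$\G(k)$}{G(k)} on the Lie algebra}\label{sec action}

For $x\in\Ap$ and $X=\sum_i c_ie_i\in\mathfrak{g}$, put
\[
\nu_x(X)=\min_i\big(\nu(c_i)+\mu_i(x)\big).
\]

\begin{lemma}\label{lem equivariance}
If $x,y\in\Ap$ and $g\in\G(k)$ satisfy $gx=y$, then $\nu_y(gX)=\nu_x(X)$ for all $X\in\mathfrak{g}$.
\end{lemma}

\begin{proof}
It is enough to prove the inequality $\geq$, since it can then be applied to $g^{-1}$. This inequality is stable under products, and it can be checked on the basis, where it reads $\nu_y(ge_j)\geq\mu_j(x)$. By \ref{X1}, three cases remain.

If $g=\theta_\alpha(c)$ with $\nu(c)+\alpha(x)\geq0$, then $y=x$, and each term of \eqref{eq root action} satisfies $\nu_x(c^lX_l)\geq l\nu(c)+\mu_j(x)+l\alpha(x)\geq\mu_j(x)$. If $g\in\T(k)$, then $\nu_y(ge_j)=\nu(\mu_j(g))+\mu_j(y)=\mu_j(x)$. If $g\in\N(\Z)$ lifts $w$, then $ge_j$ is an integral vector of weight $w\mu_j$, and $(w\mu_j)(y)=\mu_j(x)$.
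\end{proof}

We can therefore define $\nu_p$ for every $p\in\X$ by $\nu_{gx}(gX)=\nu_x(X)$. Put
\[
d(p,q)=\sup_{X\neq0}|\nu_p(X)-\nu_q(X)|.
\]
This function is $\G(k)$-invariant and satisfies the triangle inequality. On $\Ap$ it equals $\|x-y\|$, the supremum being attained at a root vector. By \ref{X2}, it is a distance on $\X$, bi-Lipschitz equivalent to the usual one.

\begin{corollary}\label{cor inequality}
For all $g\in\G(k)$, all $x,y\in\Ap$ and all $i,j$,
\begin{equation}\label{eq main}
\nu(g_{ij})\geq\mu_j(x)-\mu_i(y)-d(gx,y).
\end{equation}
\end{corollary}

\begin{proof}
We have $\nu(g_{ij})+\mu_i(y)\geq\nu_y(ge_j)\geq\nu_{gx}(ge_j)-d(gx,y)$, and $\nu_{gx}(ge_j)=\mu_j(x)$.
\end{proof}

Let $\mathfrak{u}_\Theta\subset\mathfrak{g}$ be the span of the $e_i$ with $\mu_i\in\Phi_\Theta^+$.

\begin{lemma}\label{lem parabolic}
For $z\in D_\Theta$ and $s\in\mathbb{R}$, the span of the $e_i$ with $\mu_i(z)\geq s$ is stable under $\PP_\Theta(k)$. Moreover, $\PP_\Theta(k)$ is the stabilizer of $\mathfrak{u}_\Theta$ in $\G(k)$.
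\end{lemma}

\begin{proof}
The first assertion holds for the generators of $\PP_\Theta(k)$ by \eqref{eq root action}. Taking $s>0$ small, we see that the stabilizer of $\mathfrak{u}_\Theta$ contains $\PP_\Theta(k)$, so it equals some $\PP_{\Theta'}(k)$ with $\Theta'\supseteq\Theta$. If there were a root $\alpha\in\Theta'\smallsetminus\Theta$, the stabilizer would contain a lift of the reflection in $\alpha$. This is impossible, because such a lift sends the root space of $\alpha\in\Phi_\Theta^+$ to that of $-\alpha\notin\Phi_\Theta^+$.
\end{proof}

\section{Sector faces in the orbit space}

\subsection{Orbits of points far in a sector face}\label{sec embedding}

\begin{notation}
For each rational sector face $Q$, fix an expression $Q=h(x_0+D_\Theta)$, and fix a non-zero $a\in A$ such that $a\Ad(h)$ and $a\Ad(h^{-1})$ have coefficients in $A$. Put
\[
m(Q)=\|x_0\|-\nu(a),\qquad \delta_Q(p)=\min_{\beta\in\Phi_\Theta^+}\beta(x)\quad\text{for } p=hx\in\overline{Q},
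\]
with $\min\emptyset=+\infty$.
\end{notation}

\begin{proposition}\label{prop key}
Let $Q,R$ be rational sector faces of the same type $\Theta$. Let $p\in\overline{Q}$, $q\in\overline{R}$ and $\gamma\in\Gamma$, and put $\varepsilon=d(\gamma p,q)$. Assume that
\[
\delta_Q(p)>m(Q)+m(R)+\varepsilon.
\]
Then $\gamma\cdot\partial_\infty Q=\partial_\infty R$. If moreover $Q=R$, then $d(p,q)\leq\varepsilon$.
\end{proposition}

\begin{proof}
Let $(h,x_0,a)$ and $(h',x_0',a')$ be the data fixed for $Q$ and $R$. Write $p=hx$, $q=h'y$ and $g=h'^{-1}\gamma h$, so that $d(gx,y)=\varepsilon$.

\textbf{First step:} $g\in\PP_\Theta(k)$.
Let $\mu_j\in\Phi_\Theta^+$ and $\mu_i\notin\Phi_\Theta^+$. As $y\in x_0'+\overline{D_\Theta}$, we have $\mu_i(y)\leq\mu_i(x_0')\leq\|x_0'\|$. Hence \eqref{eq main} gives
\[
\nu(g_{ij})\geq\delta_Q(p)-\|x_0'\|-\varepsilon>-\nu(a)-\nu(a').
\]
Since $aa'g_{ij}\in A$, it follows from \eqref{eq A} that $g_{ij}=0$. Thus $g$ stabilizes $\mathfrak{u}_\Theta$. By Lemma~\ref{lem parabolic} we get $g\in\PP_\Theta(k)$, which means that $\gamma\cdot\partial_\infty Q=\partial_\infty R$.

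\textbf{Second step:} if $Q=R$, then $\|x-y\|\leq\varepsilon$.
Now $g=h^{-1}\gamma h$, and $x-y$ lies in the span of $D_\Theta$. Choose $z\in D_\Theta$ outside the finitely many hyperplanes $\ker(\mu_i-\mu_j)$ that do not contain $D_\Theta$. Two weights which agree at $z$ then agree at $x-y$. Order the basis by decreasing $\mu_i(z)$. By Lemma~\ref{lem parabolic}, the matrix $(g_{ij})$ is block triangular, with one diagonal block for each value of $\mu_i(z)$.

Let $\alpha\in\Phi$, and let $M$ be the diagonal block indexed by the non-empty set $J=\{i:\mu_i(z)=\alpha(z)\}$. Its determinant is a product of eigenvalues of $\Ad(\gamma)$, so it is a non-zero element of $k$ that is integral over $A$. Hence it lies in $A$, and $\nu(\det M)\leq0$. On the other hand, \eqref{eq main} gives, for every permutation $\sigma$ of $J$,
\[
\nu\Big(\prod_{j\in J}g_{\sigma(j)j}\Big)\geq\sum_{j\in J}\big(\mu_j(x)-\mu_j(y)-\varepsilon\big)=\operatorname{Card}(J)\big(\alpha(x-y)-\varepsilon\big).
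\]
So $\nu(\det M)$ has the same lower bound, and $\alpha(x-y)\leq\varepsilon$. As $\alpha$ is arbitrary, $d(p,q)=\|x-y\|\leq\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm embedding}]
Given $Q=h(x_0+D_\Theta)$, choose $x_1\in x_0+D_\Theta$ with $\beta(x_1)>2m(Q)+1$ for all $\beta\in\Phi_\Theta^+$. Put $Q^\circ=h(x_1+D_\Theta)$, so that $\delta_Q>2m(Q)+1$ on $\overline{Q^\circ}$.

(1) Let $p,q\in\overline{Q^\circ}$ and $\gamma\in\Gamma$. By Proposition~\ref{prop key}, if $d(\gamma p,q)\leq1$, then $d(p,q)\leq d(\gamma p,q)$. In particular $\pr$ is injective on $\overline{Q^\circ}$. Furthermore, if $O\subset\X$ is an open ball of radius at most $1$ centered in $\overline{Q^\circ}$, then $\pr(O\cap\overline{Q^\circ})=\pr(O)\cap\pr(\overline{Q^\circ})$. Since $\pr$ is continuous and open, its restriction to $\overline{Q^\circ}$ is an embedding.

(2) After exchanging $Q$ and $R$ and inverting $\gamma$ if necessary, we have $m(Q)\geq m(R)$. Then $\delta_Q>m(Q)+m(R)$ on $\overline{Q^\circ}$, and Proposition~\ref{prop key} applies with $\varepsilon=0$.
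\end{proof}

\subsection{Folding onto a sector chamber}\label{sec folding}

We need two elementary lemmas. The first is a variant of \cite[Prop.~6.5]{BL}.

\begin{lemma}\label{lem denominators}
Let $\Lambda$ be a subring of $k$, let $S\subseteq\Lambda\smallsetminus\{0\}$ be multiplicative, and let $h\in\G(S^{-1}\Lambda)$. There is $s\in S$ such that $h\theta_\alpha(s\Lambda)h^{-1}\subseteq\G(\Lambda)$ for all $\alpha\in\Phi$.
\end{lemma}

\begin{proof}
The ring $\Z[\G]$ is generated by finitely many functions $\varphi$ with $\varphi(1)=0$. Each $\varphi(h\theta_\alpha(c)h^{-1})$ is a polynomial in $c$ over $S^{-1}\Lambda$ with no constant term. Take for $s$ a common denominator of all their coefficients.
\end{proof}

\begin{lemma}\label{lem division}
For every non-zero $s\in A$, there is $r\in\mathbb{R}$ such that $k=sA+\{c\in k:\nu(c)\geq-r\}$.
\end{lemma}

\begin{proof}
Let $f\in A$ be non-constant, so that $\nu(f)<0$ and $k/\F(f)$ is finite. The $\F(f)$-span of $A$ is a field, hence equals $k$. So $k$ has an $\F(f)$-basis $(b_l)$ contained in $sA$. By Euclidean division, every element of $\F(f)$ is the sum of an element of $\F[f]\subseteq A$ and an element of positive valuation. Applying this to each coordinate, we see that $r=-\min_l\nu(b_l)$ works.
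\end{proof}

\begin{proposition}\label{prop horosphere}
Let $h\in\G(k)$ and $\Gamma_h=\U(k)\cap h^{-1}\Gamma h$. There is $r\in\mathbb{R}$ such that $\U(k)x=\Gamma_hx$ for every $x\in\Ap$ at which all positive roots are at least $r$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem denominators}, there is a non-zero $s\in A$ with $\theta_\beta(sA)\subseteq\Gamma_h$ for all $\beta\in\Phi^+$. Let $r$ be given by Lemma~\ref{lem division}. Number the positive roots $\beta_1,\dots,\beta_N$ by non-decreasing height. The sets $V_l=\theta_{\beta_l}(k)\cdots\theta_{\beta_N}(k)$ are normal subgroups of $V_1=\U(k)$. We prove $V_lx\subseteq\Gamma_hx$ by descending induction, starting from $V_{N+1}=\{1\}$.

As $V_{l+1}$ is normal, any $u\in V_l$ can be written $u=\theta_{\beta_l}(b)\,u'\,\theta_{\beta_l}(c)$ with $b\in sA$, $u'\in V_{l+1}$ and $\nu(c)\geq-r$. The last factor fixes $x$ and the first lies in $\Gamma_h$. Hence $ux=\theta_{\beta_l}(b)u'x\in\Gamma_hx$.
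\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm folding}]
Write $Q=h(x_0+D_\emptyset)$, and take $r$ as in Proposition~\ref{prop horosphere}. Let $Q'=h(x_2+D_\emptyset)$, where $\beta(x_2)\geq\max(r,\beta(x_0))+1$ for all $\beta\in\Phi^+$. Let $p=hy\in Q'$, and let $hF$ be a face whose closure contains $p$.

By \ref{X3}, we have $F=uF_0$ for some $u\in\U(k)$ and some face $F_0\subset\Ap$. The point $u^{-1}y$ lies in $\overline{F_0}\subset\Ap$, so it equals $y$, again by \ref{X3}. A root varies by at most $1$ on $\overline{F_0}$. Hence $\overline{F_0}\subset x_0+D_\emptyset$, and Proposition~\ref{prop horosphere} applies to any $x\in F_0$. Fix such a point and write $ux=u'x$ with $u'\in\Gamma_h$. Then $F=u'F_0$, and as before $u'^{-1}y=y$. So $hu'^{-1}h^{-1}\in\Gamma$ fixes $p$ and maps $h\overline{F}$ onto $h\overline{F_0}\subset Q$.
\end{proof}

\section{Structure of the orbit space}\label{sec structure}

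\begin{proof}[Proof of Theorem~\ref{thm structure}]
An element of $\Gamma$ which stabilizes a simplex of the barycentric subdivision of $\X$ fixes it pointwise. So $\Gamma\backslash\X$ is a CW-complex whose cells are the orbits of these simplices. It is connected because $\X$ is.

For $i\in\mathrm{I}$, choose a rational sector chamber $R_i\subset h_i\Ap$ with $\partial_\infty R_i=h_i\cdot\partial_\infty D_\emptyset\in i$. Choose $x_i\in\Ap$, with all roots integral at $x_i$, so far out that $Q_i=h_i(x_i+D_\emptyset)$ lies in both subsector chambers of $R_i$ given by Theorems~\ref{thm folding} and~\ref{thm embedding}. Then $Q_i$ is a union of faces and $\overline{Q_i}$ is a subcomplex. Statement (1) follows from Theorem~\ref{thm embedding}.

Let $F$ be a face whose closure contains a point $p\in Q_i$. By Theorem~\ref{thm folding}, some $\gamma\in\stab_\Gamma(p)$ maps $F$ into $h_i\Ap$. Since $Q_i$ is open in this apartment and $p\in\gamma\overline{F}$, the face $\gamma F$ meets $Q_i$, and so it is contained in $Q_i$. Thus $Q_i$ is cuspidal. It also follows that the complement of $\bigcup_i\Gamma Q_i$ in $\X$ is a $\Gamma$-stable subcomplex. Let $\mathcal{Z}$ be its image.

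The quotient is the union of the subcomplexes $\mathcal{Z}$ and $\pr(\overline{Q_i})$. By (1), we have $\mathcal{Z}\cap\pr(\overline{Q_i})=\pr(\overline{Q_i}\smallsetminus Q_i)$. This proves (2).

Let $\omega\in\Ap$ be the point at which every simple root equals $1$. The map
\[
h_ix\longmapsto h_i\Big(x-\min_{\alpha\in\Delta}\alpha(x-x_i)\cdot\omega\Big)
\]
retracts $\overline{Q_i}$ onto $\overline{Q_i}\smallsetminus Q_i$. By (2), these maps and the identity of $\mathcal{Z}$ glue to a retraction of $\Gamma\backslash\X$ onto $\mathcal{Z}$. Hence $\mathcal{Z}$ is connected.

For (3), take the family of all $Q^\circ$, where $Q$ runs over the rational sector faces of type $\Theta$, and apply Theorem~\ref{thm embedding}.
\end{proof}

\section{Number of cuspidal sector chambers}\label{sec count}

The three propositions of this section together prove Theorem~\ref{thm count}.

\begin{proposition}\label{prop kernel}
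The set $\mathrm{I}$ is in bijection with $\ker\big(\Het(A,\T)\to\Het(A,\G)\big)$.
\end{proposition}

\begin{proof}
The visual boundaries of rational sector chambers form the $\G(k)$-set $\G(k)/\B(k)$, which equals $(\G/\B)(k)$ by \cite[20.5]{Bo91}. As $\G/\B$ is projective and $A$ is Dedekind, this set is also $(\G/\B)(A)$. By the exact sequence of non-abelian cohomology \cite[III, \S 4, 4.6]{DG}, its $\G(A)$-orbits correspond to the elements of the kernel of $\Het(A,\B)\to\Het(A,\G)$. (Flat and \'etale torsors agree here, the groups being smooth.) Finally, $\Het(A,\T)\to\Het(A,\B)$ is bijective because the base is affine \cite[Exp.~XXVI, Cor.~2.3]{SGA3}.
\end{proof}

The next statement is deduced in \cite{BL} from a theorem of Harder \cite{H67}. We prove it directly, by the patching device of Quillen and Suslin \cite{Q,Su}.

\begin{proposition}
If $\G$ is semisimple and simply connected, the above kernel is all of $\Het(A,\T)\cong\Pic(A)^{\mathbf{t}}$.
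\end{proposition}

\begin{proof}
The simple coroots identify $\T$ with $\mathbb{G}_m^{\mathbf{t}}$, so a $\T$-torsor is a family of $\mathbf{t}$ line bundles. They are free over $A_f$ for some non-zero $f\in A$. A semi-local Dedekind domain is principal, so they are also free over $A_{f'}$ for some non-zero $f'$ with $fA+f'A=A$. The torsor is then given by a transition function $t\in\T(A_{ff'})$. The induced $\G$-torsor is trivial as soon as $t$ belongs to $E=\G(A_f)\G(A_{f'})$.

For a unit $c$ of any commutative ring, the matrix $\operatorname{diag}(c,c^{-1})$ is a product of elementary matrices. Since $t$ is a product of values of coroots, it is a product of elements $\theta_\alpha(c)$ with $c\in A_{ff'}$. It thus suffices to show that $E$ is stable under right multiplication by such an element.

Let $g_1\in\G(A_f)$ and $g_2\in\G(A_{f'})$. Lemma~\ref{lem denominators}, with $\Lambda=A_f$, gives $n\geq0$ such that $g_2\theta_\alpha(f'^nA_f)g_2^{-1}\subseteq\G(A_f)$. Powers of $f$ and $f'$ are comaximal, so $c=c_1+c_2$ with $c_1\in f'^nA_f$ and $c_2\in A_{f'}$. Then
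\[
g_1g_2\theta_\alpha(c)=\big(g_1\,g_2\theta_\alpha(c_1)g_2^{-1}\big)\big(g_2\theta_\alpha(c_2)\big)\in E.\qedhere
\]
\end{proof}

\begin{proposition}
Let $R_1,\dots,R_s$ be rational sector chambers with pairwise disjoint $\Gamma$-orbits, such that every orbit passes within distance $\kappa$ of their union. Then $j\mapsto\Gamma\cdot\partial_\infty R_j$ is a bijection from $\{1,\dots,s\}$ to $\mathrm{I}$.
\end{proposition}

\begin{proof}
The map is injective because sector chambers with the same visual boundary intersect. Given a rational sector chamber $Q$, choose $p\in Q$ with $\delta_Q(p)>m(Q)+\max_jm(R_j)+\kappa$. Some $\gamma p$, with $\gamma\in\Gamma$, lies within distance $\kappa$ of some $R_j$. Proposition~\ref{prop key} then gives $\gamma\cdot\partial_\infty Q=\partial_\infty R_j$, so the map is surjective.
\end{proof}

\end{document}
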